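\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{question}[propo]{Question}
\newtheorem*{theor*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\df}[1]{{\bf #1}}

\title{Weyl groupoids and unitary friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a crystallographic arrangement of rank at least two comes from specializing a cluster of a Grassmannian to $\pm1$ if and only if it is irreducible. This answers a question of Cuntz and exhibits every irreducible finite Weyl groupoid as a frieze pattern with signs. The general construction uses a hyperplane several times. We show that one column per hyperplane suffices for all irreducible Weyl arrangements, including $E_8$, and for all other irreducible crystallographic arrangements with at most $70$ sporadic exceptions.
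\end{abstract}

\maketitle

\section{Introduction}

Let $\AC_{k,n}$, $n>k\ge2$, be the coordinate ring of the Grassmannian with its cluster structure \cite{Sco}. If the variables of one cluster are sent to $\pm1$, then the Pl\"ucker coordinates become the maximal minors of a matrix $X\in\ZZ^{k\times n}$. We call such a matrix \df{unitary}. Any $k$ cyclically consecutive columns form a basis of $\ZZ^k$, so $X$ is an $\mathrm{SL}_k$-frieze pattern with signs. Positive signs give the unitary friezes of \cite{BFGST}, and for $k=2$ those of Conway and Coxeter \cite{CC}. The latter are also root systems:

\begin{theor*}[\cite{CH11}]
The determinants of pairs of positive roots of an irreducible finite Weyl groupoid of rank two, ordered by slope, form a Conway--Coxeter frieze. Every Conway--Coxeter frieze arises in this way.
\end{theor*}

In arbitrary rank, finite Weyl groupoids correspond to crystallographic arrangements \cite{Cun11}. Cuntz \cite[Section 6]{Cun22} found unitary matrices whose columns define three of them, namely $A_3$, $B_3$ and Gr\"unbaum's $\AC(16,3)$. He asked which crystallographic arrangements occur, and how to build a cluster for a Weyl arrangement \cite[Questions 1.1 and 6.3]{Cun22}. We know of no further examples of rank $k>2$ in the literature. Our first result answers the first question.

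\begin{theor*}[Thm.\ \ref{thm:all}]
A crystallographic arrangement of rank $k\ge2$ is defined by a unitary matrix if and only if it is irreducible. Moreover, a simplicial arrangement is irreducible and crystallographic if and only if it is defined by a unitary matrix in which the walls of each chamber appear as $k$ cyclically consecutive columns.
\end{theor*}

The proof does not use the classification. However, it represents a hyperplane by several columns, whereas in the examples of \cite{Cun22} the number $n$ is the number of hyperplanes. This stronger requirement is harder to meet.

\begin{theor*}[Thm.\ \ref{thm:once}]
Let $\HC$ be an irreducible crystallographic arrangement of rank $k\ge2$ which is a Weyl arrangement or is not sporadic. Then $\HC$ is defined by a unitary matrix with exactly $|\HC|$ columns. In particular, this holds for all irreducible crystallographic arrangements of rank at least $8$.
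\end{theor*}

For example, some cluster of $\AC_{8,120}$ takes only the values $\pm1$ on the suitably ordered positive roots of $E_8$. The proofs are constructive, so they also give a recipe for the clusters in the second question.

The difficulty is that root systems have many vanishing minors. Even over a field it is delicate to decide whether a given point lies in a cluster torus; see \cite{CGSS} for $k\le3$. We shrink the cycle of frozen variables step by step while keeping all its minors equal to $\pm1$. The cycles that appear are the necklaces of Fraser and Sherman-Bennett \cite{FSB}. When two vanishing minors block the way, we pass them with two mutations, in the manner of Neville and Simental \cite[Section 3.3]{NS}. This calculus is set up in Section \ref{sec:neck} and gives a criterion for removing a column in Section \ref{sec:rem}. The last three sections apply it to arrangements.

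We do not settle the stronger requirement in the remaining cases:

\begin{question}
Can the $70$ sporadic crystallographic arrangements other than $F_4,E_6,E_7,E_8$ be defined by unitary matrices with one column per hyperplane?
\end{question}

\section{Unitary matrices and arrangements}

Throughout, $n>k\ge2$. For a $k$-subset $I\subseteq\{1,\ldots,n\}$ let $p_I$ be the corresponding maximal minor of the generic $k\times n$ matrix. These polynomials generate $\AC_{k,n}$. Every cluster variable is a polynomial which is homogeneous in each column. Clusters always include the frozen variables $p_{\{i,\ldots,i+k-1\}}$, where indices are read modulo $n$.

\begin{defin}
A matrix $X=(x_1\cdots x_n)\in\ZZ^{k\times n}$ is \df{unitary} if all variables of some cluster take the values $\pm1$ at $X$. It \df{defines} the arrangement $\{x_1^\perp,\ldots,x_n^\perp\}$. A set $I$ is \df{unimodular} if $p_I(X)=\pm1$.
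\end{defin}

Being unitary is not affected by $\mathrm{GL}_k(\ZZ)$, by rotating the columns, or by changing their signs. Hence it is a property of a cyclic sequence of vectors in a lattice, each given up to sign.

\begin{examp}
The matrix $(e_1\ e_2\ e_1\ e_2)$ is not unitary, since both diagonals of the square vanish. If we append $e_1+e_2$, then it becomes unitary: take the triangulation of the pentagon with diagonals $\{2,5\}$ and $\{3,5\}$.
\end{examp}

The first half of the example is an instance of the torus obstruction of \cite{CGSS}:

\begin{propo}\label{prop:irr}
An arrangement defined by a unitary matrix is irreducible.
\end{propo}
\begin{proof}
Suppose that the columns split into nonempty sets $E,E'$ of ranks $\ell$ and $k-\ell$. Give $p_I$ the degree $|I\cap E|-\ell$. The minors of nonzero degree vanish at $X$, hence so do all homogeneous elements of nonzero degree. Thus a cluster with values $\pm1$ lies in degree $0$, and so does every $p_I$, being a Laurent polynomial in this cluster. But $|I\cap E|$ is not constant, because $0<k<n$.
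\end{proof}

A simplicial arrangement $\HC$ in $\RR^k$ is \df{crystallographic} if one can choose normal vectors $\pm\alpha$ of its hyperplanes, the \df{roots}, such that the simple roots of each chamber are a basis of the lattice generated by all roots. Let $\alpha_1,\ldots,\alpha_k$ be the simple roots of a chamber and $(c_{ij})$ its Cartan matrix. We use two facts, see \cite{Cun11} and \cite[Lemma 2.12, Prop.\ 3.2]{CH15}.
\begin{enumerate}
\item[(C1)] The chamber across the wall $\alpha_i^\perp$ has simple roots $-\alpha_i$ and $\alpha_j-c_{ij}\alpha_i$, $j\ne i$. All $\alpha_j+m\alpha_i$ with $0\le m\le-c_{ij}$ are roots.
\item[(C2)] If $\HC$ is irreducible, then $\alpha_1+\ldots+\alpha_k$ is a root.
\end{enumerate}

\section{Necklaces and their clusters}\label{sec:neck}

Fix $X\in\ZZ^{k\times n}$ and call $1,\ldots,n$ the labels of its columns.

\begin{defin}
A \df{necklace} is a cyclic sequence of $k$-sets of labels in which each set arises from the previous one by a \df{step} $(a\to b)$, where $a$ \df{leaves} and $b\neq a$ \df{enters}, and in which each label leaves at most once. A single set without steps is a \df{trivial} necklace. The \df{frozen necklace} has the steps $(i\to i+k)$, $i=1,\ldots,n$.

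A \df{reduction} replaces two consecutive steps $(a\to b),(c\to d)$
\begin{enumerate}
\item[(R1)] by $(a\to d),(c\to b)$, provided that $b$ leaves before $d$, or
\item[(R2)] by $(c\to b),(a\to d)$, provided that $a$ entered before $c$.
\end{enumerate}
Here we refer to the next exit and to the most recent entry, and we drop steps $(e\to e)$. If $b=c$, then both conditions hold and the steps \df{merge} to $(a\to d)$. If also $a=d$, then both steps disappear and we call the reduction a \df{cancellation}.
\end{defin}

Number the steps of a necklace $N$, and let $f(j)>j$ be the step at which the label entering at step $j$ leaves. Then $f$ is a bounded affine permutation, and a reduction multiplies it by a simple transposition so as to create one inversion. A \df{graph for $N$} is a reduced plabic graph for $f$ whose trips are named after the corresponding labels. Labels that never leave may be inserted anywhere as lollipops. The usual rule assigns $k$-sets to the faces, and the boundary faces receive the sets of $N$. We use the following standard facts.
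\begin{enumerate}
\item[(P1)] Different faces receive different sets. Any two graphs for $N$ are related by local moves, which act on the dual quiver trivially or by mutation at an interior face \cite[Thm.\ 13.4]{Pos}, \cite{OPS}.
\item[(P2)] If $N'$ is a reduction of $N$, then attaching a bridge to any graph for $N'$ gives a graph for $N$ \cite[Lemma 8.2]{MS}. The two colourings of the bridge correspond to (R1) and (R2). The old faces keep their sets, the arrows at the old interior faces do not change, and there is one new face. It is the boundary face between the two steps of $N$.
\item[(P3)] For the frozen necklace, the minors of the faces and the dual quiver form a seed of $\AC_{k,n}$, and square moves are three-term Pl\"ucker relations \cite{Sco}.
\end{enumerate}

By reversing reductions we can first make every label leave, and then remove all inversions of $f$. Hence every necklace $N$ is obtained by reductions from the frozen necklace of some ordering of the columns. With respect to this ordering, the minors of the faces of a graph for $N$ are part of a cluster of $\AC_{k,n}$. The families of polynomials obtained from them by mutations at interior faces are the \df{clusters of $N$}.

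Up to signs, they do not depend on the ordering. Indeed, another ordering changes the $p_I$ by signs. The exchange binomial at an interior face $I$ must remain divisible by $p_I$. Since different minors are non-associated primes, the quotient $\hat y_I$ of its two monomials is unchanged. A change of signs which fixes all $\hat y_I$ still does so after a mutation.

\begin{defin}
A necklace is \df{unimodular} if all its sets are. It is \df{unitary} if all members of one of its clusters, including the boundary minors, take the values $\pm1$ at $X$. It is \df{good} if it is unitary and its sets are pairwise different.
\end{defin}

Thus $X$ is unitary if and only if its frozen necklace is good. Reading a necklace backwards reflects its graphs and does not change its clusters. From (P1) and (P2) we get at once:

\begin{lemma}\label{lem:red}
Let $N'$ be a reduction of a unimodular necklace $N$. If $N'$ is unitary, then so is $N$. If $N'$ is good, then so is $N$, unless the reduction is a cancellation and $N'$ is nontrivial.
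\end{lemma}

Consider consecutive steps $(a\to b),(c\to d)$ with four different labels in a unimodular necklace $N$. They pass through sets $Kac$, $Kbc$, $Kbd$, where $|K|=k-2$ and $Kac=K\cup\{a,c\}$. We abbreviate $p_{Kac}$ to $p_{ac}$. Interchanging the two steps gives a necklace $N'$ with $Kad$ in place of $Kbc$.

The $k+1$ vectors present just before or after a step satisfy a linear relation with coefficients $\pm1$ at the leaving and the entering vector. We call it the \df{relation} of the step. Up to sign, $p_{ab}(X)$ is the coefficient of $x_c$ in the relation of $(a\to b)$, and $p_{cd}(X)$ is the coefficient of $x_b$ in the relation of $(c\to d)$. These are also the new minors produced by (R2) and (R1), respectively.

\begin{defin}\label{def:adm}
The interchange is \df{admissible} if $a$ entered before $c$ and one of the following holds:
\begin{enumerate}
\item $b$ leaves before $d$, one of $p_{ab}(X),p_{cd}(X)$ is $0$, and the other is in $\{0,\pm1\}$;
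\item $d$ leaves before $b$, and $p_{cd}(X)=0$.
\end{enumerate}
\end{defin}

In both cases $N'$ is unimodular by the three-term Pl\"ucker relation. The next lemma is our main tool. Case (2) is a version of the quasi-equivalences in \cite{FSB}.

\begin{lemma}\label{lem:swap}
Let $N'$ arise from a unimodular necklace $N$ by an admissible interchange. If $N'$ is good, then so is $N$.
\end{lemma}
\begin{proof}
(1) We can pass from $N$ to $N'$ by two reductions, with either $Kab$ or $Kcd$ as the intermediate middle set. In particular the sets of $N$ are pairwise different. If one of $Kab,Kcd$ is unimodular, then we are done by Lemma \ref{lem:red}. So assume $p_{ab}(X)=p_{cd}(X)=0$.

Attach two bridges to a graph for $N'$, first creating $Kcd$ and then $Kbc$. The face $Kcd$ is now a square with exchange relation
\begin{equation}\label{eq:pl}
p_{cd}\,p_{ab}=p_{ac}p_{bd}+p_{ad}p_{bc}.
\end{equation}
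The face $Kad$ has become interior, because it occurs only once in $N'$. Perform the mutations which lead to a cluster of $N'$ with values $\pm1$. They do not change the arrows at $Kcd$, whose neighbours are not interior faces for $N'$. We get a cluster of $N$ in which all members except $p_{cd}$ have values $\pm1$.

Mutate at $Kad$. The new variable $u$ satisfies
\[ p_{ad}\,u=M_1p_{cd}+M_2 \]
with monomials $M_1,M_2$ not involving $p_{cd}$. Hence $u(X)=\pm1$. Now mutate at $Kcd$. With the monomial $g=\gcd(M_2,p_{ac}p_{bd})$, the new variable $v$ satisfies $g\,p_{cd}\,v=u\,p_{ac}p_{bd}+M_2p_{bc}$. Multiplying by $p_{ad}$, using \eqref{eq:pl} and cancelling $p_{cd}$ gives the polynomial identity
\[ g\,p_{ad}\,v=M_1p_{ac}p_{bd}+M_2p_{ab}. \]
Thus $v(X)=\pm1$, and $N$ is unitary.

(2) Let $N^+$ and $N^-$ be the necklaces in which the two steps are replaced by $(a\to d),(c\to b)$ and by $(c\to b),(a\to d)$, respectively. Both $N$ and $N'$ are reductions of $N^+$, and both reduce to $N^-$. Hence $Kbc$ does not occur in $N^-$, and the sets of $N$ are pairwise different.

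Build graphs for $N$ and $N'$ from one graph for $N^-$. They have the same set $\mathcal F$ of interior faces. Attaching a second bridge gives two graphs for $N^+$, related by the square move
\[ p_{bc}\,p_{ad}=p_{ac}p_{bd}+p_{ab}p_{cd}. \]
Among the four neighbours of the square, only $Kab$ can lie in $\mathcal F$. So the quivers of $N$ and $N'$ agree on $\mathcal F$, and so do the $\hat y_I$ for $I\ne Kab$. For $I=Kab$ they differ by the factor $(p_{bc}p_{ad}/p_{ac}p_{bd})^{\pm1}$, which is $1$ modulo the prime $p_{cd}$. No minor of these two seeds vanishes modulo $p_{cd}$.

By the separation formula \cite[Cor.\ 6.3]{FZ}, a variable obtained by a sequence of mutations is a product of three factors: a Laurent monomial in the initial mutable variables, a polynomial in the $\hat y_I$, and a Laurent monomial in the boundary minors. The exponents of the first factor and the polynomial depend only on the sequence and on the quiver on $\mathcal F$. Hence corresponding cluster variables $u$ of $N$ and $u'$ of $N'$ satisfy $Mu\equiv M'u'\pmod{p_{cd}}$, with monomials $M,M'$ in the boundary minors of $N$ and $N'$. It follows that $u(X)=\pm u'(X)$.
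\end{proof}

We write $N\rightsquigarrow N'$ if $N'$ is reached from $N$ through unimodular necklaces by admissible interchanges and reductions other than cancellations. Then $N$ is good whenever $N'$ is.

\section{Removing columns}\label{sec:rem}

Let $S$ be a cyclic sequence of nonzero columns spanning $\QQ^k$. Let $I_t$ be the lexicographically first basis of $\QQ^k$ found by reading $S$ from position $t$ on. We have $I_t\setminus\{t\}\subseteq I_{t+1}$, and $I_t=I_{t+1}$ if and only if $t$ is a \df{coloop}, that is, $x_t$ occurs in no linear relation. Omitting these repetitions we obtain the \df{Grassmann necklace} $G(S)$ of \cite{Pos}. If any $k$ cyclically consecutive vectors are independent, then $G(S)$ is the frozen necklace.

The following proof compares $G(S)$ with the necklace of a shorter sequence. Its three cases correspond to the empty boxes, black stones and white stones in the Deodhar decomposition \cite{KW}.

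\begin{propo}\label{prop:del}
Let $x_r,\ldots,x_s$, $s=r+k$, be consecutive entries of $S$ such that the first $k$ and the last $k$ are independent. Let $S'$ be $S$ without $x_s$, with lexicographically first bases $I'_t$. Assume:
\begin{enumerate}
\item[(a)] $I_t$ is unimodular for $r<t\le s$.
\item[(b)] The minor of $J_t:=(I'_t\setminus\{t\})\cup\{s\}$ is in $\{0,\pm1\}$ for $r<t<s$.
\item[(c)] The first of $x_r,\ldots,x_{s-1}$ which is not a coloop of $S'$, if there is one, occurs in the relation between $x_r,\ldots,x_s$.
\end{enumerate}
If $G(S')$ is good, then so is $G(S)$.
\end{propo}
\begin{proof}
For $r<t\le s$ we have $I'_t=(I_t\setminus\{s\})\cup\{z_t\}$ for some label $z_t$, and $I'_t=I_t$ for all other $t$. Omitting consecutive repetitions, we get unimodular necklaces
\[ N_t=(\ldots,I_r,I_{r+1},\ldots,I_t,I'_t,I'_{t+1},\ldots,I'_s=I_{s+1},\ldots),\qquad r<t\le s. \]
Here $N_s=G(S)$, and merging $(r\to s),(s\to z_{r+1})$ turns $N_{r+1}$ into $G(S')$.

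Let $r<t<s$. If $t$ is a coloop of $S$, then $N_{t+1}=N_t$. Otherwise $N_{t+1}$ has consecutive steps $(t\to b),(s\to d)$ through $I_t=Kts$, $I_{t+1}=Kbs$ and $I'_{t+1}=Kbd$. The label $t$ entered before $s$, since it lies in $I_r,\ldots,I_t$. From $I'_t\setminus\{t\}\subseteq I'_{t+1}$ we get $z_t\in\{b,d\}$. There are three cases.
\begin{itemize}
\item If $z_t=b$, then $N_t$ arises from $N_{t+1}$ by (R2). This is no cancellation, as $b\ne s$.
\item If $z_t=d$ and $b$ precedes $d$, then $Ktb$ is not a basis by the minimality of $I'_t$. Moreover $Ksd=J_t$. By (b), $N_t$ arises by an admissible interchange of type (1).
\item If $z_t=d$ and $d$ precedes $b$, then $Ksd=J_t$ is not a basis by the minimality of $I_{t+1}$. So $N_t$ arises by an admissible interchange of type (2).
\end{itemize}
Thus $N_{t+1}\rightsquigarrow N_t$ for all $t$. The final merge is a cancellation exactly if $r$ is a coloop of $S'$. So we are done, unless this happens and $G(S')$ is nontrivial.

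In that case let $t>r$ be the position in (c). Then $I_r=I'_{r+1}=\ldots=I'_t$, and at the positions between $r$ and $t$ only the first case can occur. Hence $N_t$ is unitary by Lemma \ref{lem:red}, and by (P2) its only repeated set is $I_r=I'_t$. By (b) and (c), $J_t$ is unimodular. Therefore $N_t$ arises from $N_{t+1}$ by one reduction, or by two reductions through $J_t$. So $N_{t+1}$ is unitary. In it the second occurrence of $I_r$ has been replaced by a new set. Thus $N_{t+1}$ is good, and so is $N_s$.
\end{proof}

\begin{defin}
Let $x_1,\ldots,x_n$ be such that $x_i,\ldots,x_{i+k-1}$ is a basis of $\ZZ^k$ for $1\le i\le n-k+1$, and let $\rho_i$ be the relation between $x_i,\ldots,x_{i+k}$. The sequence is \df{linked} if for $2\le r\le\min(k,n-k)$, the first of $x_r,\ldots,x_{r+k-1}$ which occurs in one of $\rho_1,\ldots,\rho_{r-1}$ also occurs in $\rho_r$.
\end{defin}

The relations $\rho_1,\ldots,\rho_{r-1}$ span all relations between $x_1,\ldots,x_{r+k-1}$. So the condition for $r$ is condition (c) for the last entry of $(x_1,\ldots,x_{r+k})$. It holds if $x_r$ itself occurs in one of these relations, which is automatic for $r>k$. Starting from the trivial necklace, we obtain by induction:

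\begin{corol}\label{cor:tu}
Let $S=(x_1,\ldots,x_n)$ be linked. If (a) and (b) hold for the last entry of $(x_1,\ldots,x_s)$ for all $s>k$, then $G(S)$ is good. In particular, $G(S)$ is good if all maximal minors are in $\{0,\pm1\}$.
\end{corol}

\begin{remar}\label{rem:gale}
The last hypothesis holds if the relations between $x_1,\ldots,x_n$ are spanned by the rows of a totally unimodular matrix. Indeed, up to signs and a common factor, the maximal minors of $X$ are the complementary minors of a basis of its relations.
\end{remar}

\section{Weyl groupoids as friezes}

\begin{propo}\label{prop:walk}
Let $B_0,\ldots,B_m$ be ordered bases of $\ZZ^k$ such that $B_{i+1}$ arises from $B_i$ by replacing one vector by a vector whose coordinates with respect to $B_i$ are in $\{0,\pm1\}$. Let $y$ be the sum of the vectors of $B_0$. Then
\[ S_m=(y,B_0,B_1,\ldots,B_m,B_m,\ldots,B_1,B_0) \]
is unitary.
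\end{propo}
\begin{proof}
Any $k$ cyclically consecutive entries form a basis, so we have to show that $G(S_m)$ is good. The rotation $(B_0,y,B_0)$ of $S_0$ has all maximal minors in $\{0,\pm1\}$. It is linked, because $\rho_1$ involves the first $k+1$ vectors. So Corollary \ref{cor:tu} settles the case $m=0$.

For $m>0$, pass from $S_m$ to $S_{m-1}$ by removing the $2k$ entries of $B_m,B_m$ from right to left. Each time, the removed vector is followed by the basis $B_{m-1}$. Hence the sets in (a) and (b) of Proposition \ref{prop:del} only involve vectors of $B_{m-1}\cup B_m$, and all minors of these are in $\{0,\pm1\}$. For the same reason $x_r$ is not a coloop, so (c) holds. The claim follows by induction.
\end{proof}

\begin{theor}\label{thm:all}
For a simplicial arrangement $\HC$ of rank $k\ge2$ the following are equivalent:
\begin{enumerate}
\item $\HC$ is irreducible and crystallographic.
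\item $\HC$ is defined by a unitary matrix in which the walls of each chamber appear as $k$ cyclically consecutive columns.
\end{enumerate}
A crystallographic arrangement of rank $k\geq 2$ is defined by a unitary matrix if and only if it is irreducible.
\end{theor}
\begin{proof}
Assume (1) and choose a gallery which visits every chamber. By (C1), we can pass from the simple roots of a chamber to those of the next one by operations $\beta\mapsto\beta+\alpha_i$ followed by $\alpha_i\mapsto-\alpha_i$, using only roots. This gives bases $B_0,\ldots,B_m$ as in Proposition \ref{prop:walk}, and $y$ is a root by (C2). Every hyperplane is a wall of a chamber, so $S_m$ defines $\HC$ and satisfies (2).

Assume (2) and take the columns and their negatives as roots. They are primitive, and the simple roots of each chamber are a basis of $\ZZ^k$. So $\HC$ is crystallographic. Its irreducibility and the last assertion now follow from Proposition \ref{prop:irr}.
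\end{proof}

\begin{remar}
The introduction of \cite{Cun22} suggests that every representable matroid might come from specializing a cluster to units. The proof of Proposition \ref{prop:irr} excludes disconnected matroids. On the other hand, every primitive vector can be reached by the operations of Proposition \ref{prop:walk}. So every loopless matroid of rank $k$ representable over $\QQ$ is a restriction of the matroid of a unitary matrix with $k$ rows.
\end{remar}

\section{The infinite series}

For $0\le q\le k$, let $\HC_{k,q}$ be the arrangement with normal vectors $e_u\pm e_v$ for $u<v$, and $2e_u$ for $u>q$. Thus $\HC_{k,k}$ has type $D_k$, and $\HC_{k,0}$ is the arrangement of types $B_k$ and $C_k$. By \cite[Thm.\ 1.1]{CH15} and \cite[Section 4]{BC}, an irreducible crystallographic arrangement of rank $k\ge3$ has type $A_k$, is one of the $\HC_{k,q}$, or is one of $74$ \df{sporadic} arrangements. These include $F_4,E_6,E_7,E_8$, and all except $E_8$ have rank at most $7$.

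\begin{theor}\label{thm:once}
Let $\HC$ be an irreducible crystallographic arrangement of rank $k\ge2$ which is a Weyl arrangement or is not sporadic. Then $\HC$ is defined by a unitary matrix with exactly $|\HC|$ columns.
\end{theor}

For $k=2$ this is the theorem of \cite{CH11} quoted in the introduction. From now on let $k\ge3$. The remaining cases are Propositions \ref{prop:A}, \ref{prop:D}, \ref{prop:cox} and \ref{prop:E6}.

In type $A$ we need a cyclic base ordering of a complete graph in the sense of \cite{KUM}. We take it from the classical rotational one-factorization.

\begin{propo}\label{prop:A}
The positive roots of type $A_k$ have a unitary ordering.
\end{propo}
\begin{proof}
The roots are the edges of the complete graph on $k+1$ vertices, the bases are the spanning trees, and all maximal minors are in $\{0,\pm1\}$. Let $m=\lfloor k/2\rfloor$. Take the vertex set $\ZZ/(2m+1)$, with an extra vertex $\infty$ if $k$ is odd. Let $F_c$ be the block of edges $\{c-i,c+i\}$ with indices $i=1,\ldots,m$, preceded by $\{\infty,c\}$ with index $0$ if $k$ is odd. List the blocks for $c=0,\frac12,1,\frac32,\ldots$ in $\ZZ/(2m+1)$. Each edge occurs once.

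Two consecutive blocks form a Hamiltonian path if $k$ is even, and a Hamiltonian cycle if $k$ is odd. After contracting $F_c$, the edges of equal index in $F_{c-1/2}$ and $F_{c+1/2}$ become parallel, since $v\mapsto2c-v$ exchanges them. Any $k$ cyclically consecutive edges consist of some $F_c$ and of edges of its two neighbours with different indices. Hence they form a spanning tree.

If $k$ is odd, then $\rho_1$ involves the first $k+1$ edges. If $k$ is even, then $F_{1/2}=(y_{m-1},\ldots,y_0)$ with $y_i=\{-i,i+1\}$. For $r\le m$, the relation $\rho_r$ involves exactly $x_r$, $x_{r+k}$, $y_{r-1}$ and, if $r<m$, also $y_r$. So for $2\le r\le m$ the vector tested in the definition of a linked sequence is $y_{r-1}$, and for $r>m$ it is $x_r$. In both cases the sequence is linked, and Corollary \ref{cor:tu} applies.
\end{proof}

\begin{propo}\label{prop:D}
For $1\le q\le k$, the given normal vectors of $\HC_{k,q}$ have a unitary ordering in the lattice $\Lambda$ of integer vectors with even coordinate sum.
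\end{propo}
\begin{proof}
View the vectors as edges and loops on $\{1,\ldots,k\}$. Call a cycle odd if it is a loop or contains an odd number of vectors $e_u+e_v$. A set of $k$ vectors is independent if and only if each component of its graph has exactly one cycle and this cycle is odd. Each component then contributes a factor $2$ to the determinant. So the set is a basis of $\Lambda$ if and only if the graph is also connected.

Write $(u,u)=2e_u$. For $u<v$ put $(u,v)=e_u+e_v$ and $(v,u)=e_v-e_u$, except that these two vectors are exchanged if $q<v<k$ or if $v<k=q$. The \emph{round} with centre $u$ is the list of the $(u,v)$ with
\[
v=\begin{cases}1,\ldots,k&\text{if }u>q,\\
u+1,\ldots,q,\ 1,\ldots,u-1,\ q+1,\ldots,k&\text{if }u\le q.\end{cases}
\]
List the rounds with centres $k,q,q-1,\ldots,1,q+1,\ldots,k-1$, where $k$ is taken only once if $q=k$. Each vector occurs once.

Consider the $k$ cyclically consecutive edges starting at $(u,v)$, and let $u'$ be the next centre. They form a connected graph on all $k$ vertices with the following cycle:
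\[
\begin{array}{l|l}
q<u<k,\ u'=u+1&\text{loop at $u$ if $v\le u$, double edge if $v=u'$, else loop at $u'$}\\
u=1,\ u'=q+1\le k&\text{double edge if $v\le u'$, else loop at $u'$}\\
u=k>q,\ u'=q&\text{loop at $k$}\\
u,u'\le q&\text{double edge if $v\le q$, else the triangle $u,u',v$}
\end{array}
\]
The double edges join $u$ and $u'$. The triangle is odd, because $(u',u)$ is a sum while $(u,v)$ and $(u',v)$ are both sums or both differences. So any $k$ cyclically consecutive vectors are a basis of $\Lambda$.

The edges $x_1,\ldots,x_k$ all contain the vertex $k$, and $x_1,\ldots,x_{k-1}$ span the hyperplane $H$ of vectors with coordinate sum $0$. No odd cycle lies in $H$. The table and the choice of signs show:
\begin{enumerate}
\item[(i)] If at most $k$ consecutive edges among $x_{k+1},\ldots,x_n$ contain a cycle, then they are connected. Indeed, they lie in one round or include an edge joining the two centres.
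\item[(ii)] In each round after the first, neither the last vector nor the predecessor of a loop lies in $H$.
\end{enumerate}

We check (a) and (b) for $(x_1,\ldots,x_s)$. Each of the sets $I_t,J_t$ is a union $Z\cup Y$, where $Z\subseteq\{1,\ldots,k\}$ and $Y\subseteq\{k+1,\ldots,s\}$ is an interval. Suppose that such a set is independent but not connected. A component which avoids the vertex $k$ has only edges in $Y$ and contains a cycle. By (i) it is all of $Y$. So the component of $k$ is $Z$. It contains an odd cycle as well, hence $x_k$ belongs to our set.

Let $t>k$. If a lexicographically first basis read from $t$ contains $x_k$, then its other vectors span $H$. For $I_t$ this contradicts the odd cycle in $Y$. For $J_t$ we apply it to $I'_t$ and get $x_t,\ldots,x_{s-1}\in H$. By (ii), $Y$ then lies in one round and contains no loop, a contradiction.

Let $t\le k$, so that $s\le t+k-1\le 2k-1$. If $s\le2k-2$, then $Y$ lies in the second round, which contains no cycle. Otherwise $t=k$ and $s=2k-1$. Then $I_t$ consists of $k$ consecutive vectors, and $J_t$ does not contain $x_k$. This proves (a) and (b).

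It remains to see that the sequence is linked. Let $q<k$. For $r<q$, the relation $\rho_r$ involves $x_r$, $x_q$, $x_{r+k}$ and at most the loop $x_k$ in addition. This gives the condition for $r\le q$. For $q<r\le k$, the vector $x_r$ occurs in the expansion of $x_{r+k-1}=(q,r)$ in the basis $x_1,\ldots,x_k$. Now let $q=k$. Then $x_{r+k}=x_k-x_r$ for $r\le k-2$, and $\rho_{k-1}$ consists of two double edges, one of which contains $x_k$. So the vector to be tested is always $x_k$, and it occurs in $\rho_r$. Corollary \ref{cor:tu} completes the proof.
\end{proof}

\section{Coxeter elements and the exceptional types}

The remaining orderings are invariant under a lattice automorphism $\tau$. We use vectors up to sign as their own labels, and we write down only one period of a necklace. Unless we say otherwise, each move is performed in all periods before the next move starts. The idea is to remove one $\tau$-orbit after another until Corollary \ref{cor:tu} applies.

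\begin{propo}\label{prop:cox}
The positive roots of types $B_k$, $F_4$, $E_7$ and $E_8$ have unitary orderings.
\end{propo}
\begin{proof}
In type $B_k$, number the nodes of the Dynkin diagram along the path, starting at the short root. In the other types put $p=k-3$, so $p=1,4,5$. Take the path $1,\ldots,p+2$ and join the node $p+3$ to $p$; in type $F_4$ the nodes $1$ and $4$ are short. Write $\sigma_l(\alpha_j)=\alpha_j+a_{lj}\alpha_l$ for $l\ne j$. Then $a_{lj}\in\{0,1\}$, except that $a_{12}=2$ in types $B_k$ and $F_4$.

Let $\tau=\sigma_1\cdots\sigma_k$ have order $h$, and let $\beta_j=\sigma_1\cdots\sigma_{j-1}(\alpha_j)$. In these types $\tau^{h/2}=-1$ \cite[Ch.\ V, \S6.2]{Bou}. There are $kh/2$ positive roots, so $(\sigma_1\cdots\sigma_k)^{h/2}$ is a reduced expression. Hence
\[ \beta_1,\ldots,\beta_k,\ \tau\beta_1,\ldots,\tau\beta_k,\ \ldots,\ \tau^{h/2-1}\beta_k \]
lists the positive roots. This is our ordering. The $\beta_j$ are a basis of the root lattice, and
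\begin{equation}\label{eq:mesh}
\beta_j+\tau\beta_j=\sum_{l>j}a_{lj}\beta_l+\sum_{l<j}a_{lj}\tau\beta_l .
\end{equation}
So the frozen necklace is unimodular. Put $y_i=\tau^i\beta_1$. In type $B_k$, Equation \eqref{eq:mesh} gives $\beta_{j+1}=y_0+y_j$ for $1\le j<k$. In the other types it gives
\begin{align*}
\beta_j&=y_0+\ldots+y_{j-1}\quad(j\le p),& \beta_{p+1}+\beta_{p+3}&=y_0+\ldots+y_p,\\
\beta_{p+2}&=y_0+y_{p+1}-\varepsilon y_1,& \beta_{p+3}&=\beta_{p+2}+\tau\beta_{p+2}-y_{p+1},
\end{align*}
where $\varepsilon=1$ for $F_4$ and $\varepsilon=0$ otherwise. Hence for $1\le L<k$, modulo $y_0,\ldots,y_{L-1}$,
\begin{equation}\label{eq:mod}
y_L\equiv\beta_{L+1}+\beta_{p+3}\ \text{ if $L=p$ in type $F$ or $E$},\qquad y_L\equiv\beta_{L+1}\ \text{ otherwise}.
\end{equation}

For $1\le L\le k$, let $N_L$ be the necklace through $\{y_0,\ldots,y_{L-1},\beta_{L+1},\ldots,\beta_k\}$ with period
\[ (y_0\to y_L),\ (\beta_{L+1}\to\tau\beta_{L+1}),\ \ldots,\ (\beta_k\to\tau\beta_k). \]
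Then $N_1$ is the frozen necklace. We pass from $N_L$ to $N_{L+1}$ as follows, where $z=\beta_{L+1}$.

First apply (R2) to the first two steps. They become $(z\to y_L),(y_0\to\tau z)$, and the new set is unimodular by \eqref{eq:mod}.

Next move $(z\to y_L)$ backwards across the steps $(\tau^{-1}\beta_j\to\beta_j)$ for $j=k,\ldots,L+2$. We claim that these interchanges are admissible of type (1). The label $\tau^{-1}\beta_j$ entered before $z$, and $\beta_j$ leaves before $y_L$. All sets involved contain $y_0,\ldots,y_{L-1}$. The relation of the crossed step is \eqref{eq:mesh} shifted by $\tau^{-1}$, with a possible term $\beta_p$ rewritten in these vectors if $p\le L$. So $z$ has coefficient $a_{L+1,j}\in\{0,1\}$ in it. By \eqref{eq:mod}, $\beta_j$ does not occur in the relation of $(z\to y_L)$, except for $L=p$, $j=p+3$. In that case its coefficient is $\pm1$ and $a_{p+1,p+3}=0$. After this interchange we have $y_p\equiv z-\tau^{-1}\beta_{p+3}$, which does not involve $\beta_{p+2}$. The claim follows.

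Finally merge $(y_{-1}\to z),(z\to y_L)$. The result is $N_{L+1}$. The merge is a cancellation only if $L+1=h/2$, that is, for $L=k-1$ in type $B_k$. In all other cases $N_L\rightsquigarrow N_{L+1}$. We finish type by type.

\emph{Type $B_k$.} The necklace $N_k$ is trivial, and the passage from $N_{k-1}$ to $N_k$ uses only reductions. So $N_{k-1}$ is unitary by Lemma \ref{lem:red}. Each $\tau^i\beta_k$ lies in exactly two of its sets, and these are different. Thus $N_{k-1}$ is good.

\emph{Types $E_7$ and $E_8$.} Here $N_k$ is the frozen necklace of $y_0,\ldots,y_{h/2-1}$. Equation \eqref{eq:mesh} for $j=p+3$ becomes
\[ y_0+y_1-(y_3+\ldots+y_p)+y_{p+2}+y_{p+3}=0. \]
Since $y_1$ occurs, the sequence is linked. Put $\eta_i=(-1)^iy_i$. For $E_7$, the relations say that the three sums $\eta_i+\eta_{i+3}+\eta_{i+6}$ are equal. They have a matrix with columns $(1,0),(-1,1),(0,-1)$, each three times, which is totally unimodular. For $E_8$, the displayed relation shows that $-\tau$ is annihilated by the cyclotomic polynomial $\Phi_{15}$. So the sums of the $\eta_i$ over the cosets of the subgroups of orders $3$ and $5$ in $\ZZ/15$ vanish (compare \cite{MR}). These relations form the incidence matrix of the complete bipartite graph $K_{3,5}$, which is totally unimodular of rank $7=15-8$. In both types $N_k$ is good by Corollary \ref{cor:tu} and Remark \ref{rem:gale}.

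\emph{Type $F_4$.} Here $y_i-y_{i+2}+y_{i+4}=0$ and $z=\beta_4=y_3-y_4$. In the passage from $N_3$ to $N_4$, omit the two reductions which remove the label $z$ itself. We arrive at the complete list of steps
\[ (y_0\to y_3),(z\to y_4),(y_1\to y_5),(y_2\to y_0),(y_3\to y_1),(y_4\to y_2),(y_5\to z). \]
Read backwards, this is the Grassmann necklace of $(y_3,z,y_2,y_1,y_0,y_5,y_4)$. This sequence is linked, since $\rho_1$ is $z=y_3-y_2+y_0$. Its relations are spanned by $y_0-y_2+y_4$, $y_1-y_3+y_5$ and $z-y_3+y_4$. Their matrix is totally unimodular, because the bipartite graph of its nonzero entries is a tree. So this necklace is good.
\end{proof}

In type $E_6$ no power of a Coxeter element is $-1$. We use an automorphism of order $9$ instead.

\begin{propo}\label{prop:E6}
The positive roots of type $E_6$ have a unitary ordering.
\end{propo}
\begin{proof}
Consider the lattice with generators $v_i$, $i\in\ZZ/9$, and relations $v_i+v_{i+3}+v_{i+6}=0$. Define a symmetric form by $\langle v_i,v_{i+j}\rangle=2,1,0,-1,-1$ for $j=0,\ldots,4$, let $\tau v_i=v_{i+1}$, and put
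\[ w_i=v_i-v_{i+1},\qquad u_i=v_i-v_{i+1}+v_{i+2},\qquad z_i=v_i+v_{i+4}. \]
The vectors $w_3,w_6,v_0,w_7,w_4,w_8$ are a basis whose Gram matrix is the Cartan matrix of $E_6$. The $36$ vectors $v_i,w_i,u_i,z_i$ have norm $2$ and are different up to sign. So they are the positive roots up to sign. Order them in blocks $v_{i+1},u_{i+1},w_i,z_{i+1}$. The frozen necklace has the period
\[ (v_1\to w_1),\ (u_1\to z_2),\ (w_0\to v_3),\ (z_1\to u_3) \]
with the relations
\[ v_1=v_2+w_1,\quad u_1+w_0+z_2=0,\quad w_0+w_1+z_2+v_3=0,\quad z_1=u_2+w_1+u_3 . \]
It is unimodular, since $v_1,u_1,w_0,z_1,v_2,u_2$ generate $v_0,\ldots,v_5$.

Apply (R1) to the two middle steps. As $z_2$ has coefficient $1$ in the third relation, we get the unimodular necklace with period
\[ (v_1\to w_1),\ (u_1\to v_3),\ (w_0\to z_2),\ (z_1\to u_3). \]
Move $(u_1\to v_3)$ backwards across $(v_1\to w_1)$, $(z_0\to u_2)$, $(w_{-1}\to z_1)$ and $(v_0\to w_0)$. Its relation is $u_1=w_1+v_3$ at first, and $u_1=v_1-v_2+v_3$ afterwards. Each time, the leaving label of the crossed step entered before $u_1$, and the entering label leaves before $v_3$. The pairs $(|p_{ab}(X)|,|p_{cd}(X)|)$ are $(0,1),(1,0),(0,0),(0,0)$. So the interchanges are admissible. Merging with $(z_{-1}\to u_1)$ gives the period
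\[ (v_1\to w_1),\ (w_0\to z_2),\ (z_1\to v_5). \]
Move $(z_1\to v_5)$, with relation $z_1=w_1+v_2+v_5$, backwards across the other two steps. The labels $w_0,v_1$ entered before $z_1$, the labels $z_2,w_1$ leave before $v_5$, and the pairs are $(0,0),(0,1)$. Merging with $(w_{-1}\to z_1)$ gives the necklace with steps
\[ (v_{i+1}\to w_{i+1}),\ (w_i\to v_{i+6}),\qquad i\in\ZZ/9. \]
The second step has the relation $w_i+w_{i+1}+v_{i+2}+v_{i+3}+v_{i+6}=0$.

Now we break the symmetry. For $i=1$ apply (R1) to these two steps. For $i=2,\ldots,8$ interchange them, which is admissible with pair $(0,1)$. Then merge away $w_2,\ldots,w_8$. The remaining steps are
\[ (v_0\to w_0),(v_1\to w_1),(w_0\to v_6),(v_2\to v_7),(w_1\to v_8),(v_3\to v_0),\ldots,(v_8\to v_5). \]
This is the Grassmann necklace of $(w_0,v_2,w_1,v_3,v_4,\ldots,v_8,v_0,v_1)$. The sequence is linked, because $\rho_1$ and $\rho_2$ are $w_0+v_2+w_1+v_3+v_6=0$ and $v_2+w_1+v_4+v_7=0$. Its relations are spanned by the three sums $v_i+v_{i+3}+v_{i+6}$ and the definitions of $w_0$ and $w_1$. The graph of nonzero entries of their matrix is again a tree. By Corollary \ref{cor:tu} and Remark \ref{rem:gale} this necklace is good, and hence so is the frozen necklace.
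\end{proof}

This completes the proof of Theorem \ref{thm:once}.

\begin{thebibliography}{BFGST21}

\bibitem[BC12]{BC} M.~Barakat and M.~Cuntz, \emph{Coxeter and crystallographic arrangements are inductively free}, Adv. Math. \textbf{229} (2012).

\bibitem[BFGST21]{BFGST} K.~Baur, E.~Faber, S.~Gratz, K.~Serhiyenko, and G.~Todorov, \emph{Friezes satisfying higher $\mathrm{SL}_k$-determinants}, Algebra Number Theory \textbf{15} (2021).

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[CGSS24]{CGSS} M.~Castronovo, M.~Gorsky, J.~Simental, and D.~E.~Speyer, \emph{Cluster deep loci and mirror symmetry}, arXiv:2402.16970.

\bibitem[CC73]{CC} J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973).

\bibitem[Cun11]{Cun11} M.~Cuntz, \emph{Crystallographic arrangements: Weyl groupoids and simplicial arrangements}, Bull. Lond. Math. Soc. \textbf{43} (2011).

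\bibitem[Cun22]{Cun22} M.~Cuntz, \emph{Grassmannians over rings and subpolygons}, arXiv:2207.09359.

\bibitem[CH11]{CH11} M.~Cuntz and I.~Heckenberger, \emph{Reflection groupoids of rank two and cluster algebras of type $A$}, J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem[CH15]{CH15} M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew. Math. \textbf{702} (2015); numbering as in arXiv:1008.5291.

\bibitem[FZ07]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem[FSB22]{FSB} C.~Fraser and M.~Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, Algebr. Comb. \textbf{5} (2022).

\bibitem[KUM88]{KUM} Y.~Kajitani, S.~Ueno, and H.~Miyano, \emph{Ordering of the elements of a matroid such that its consecutive $w$ elements are independent}, Discrete Math. \textbf{72} (1988).

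\bibitem[KW13]{KW} Y.~Kodama and L.~Williams, \emph{The Deodhar decomposition of the Grassmannian and the regularity of KP solitons}, Adv. Math. \textbf{244} (2013).

\bibitem[MR05]{MR} J.~L.~Martin and V.~Reiner, \emph{Cyclotomic and simplicial matroids}, Israel J. Math. \textbf{150} (2005).

\bibitem[MS17]{MS} G.~Muller and D.~E.~Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. \textbf{115} (2017); numbering as in arXiv:1606.08383.

\bibitem[NS26]{NS} S.~Neville and J.~Simental, \emph{Mysterious points in keys but not trees}, arXiv:2603.17890.

\bibitem[OPS15]{OPS} S.~Oh, A.~Postnikov, and D.~E.~Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015).

\bibitem[Pos06]{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Sco06]{Sco} J.~S.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. \textbf{92} (2006).

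\end{thebibliography}

\end{document}
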